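\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\brho{\boldsymbol{\rho}}

\begin{document}

\title[A Short Proof of Ryser's Theorem for $\brho$-latin Rectangles]{A Short Proof of Ryser's Theorem\\ for $\brho$-latin Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahmanian (J. Combin. Theory Ser. A 190 (2022), 105632) determined when an $r\times s$ array with no repetition in any row or column extends to an $n\times n$ array of the same kind with prescribed symbol frequencies. We give a short proof from first principles. After bordering the rectangle, we fill the remaining corner arbitrarily, permute entries within rows, and then permute entries within columns. No amalgamation or detachment is needed. We also obtain a criterion for completion that is free of the auxiliary sequence in Bahmanian's theorem.
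\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $n\le k$, write $[k]=\{1,\dots,k\}$, and let $\brho=(\rho_1,\dots,\rho_k)$ be a vector of integers between $1$ and $n$ with sum $n^2$. All our arrays have their entries, called \emph{symbols}, in $[k]$. Call a row or column \emph{latin} if its entries are distinct. An array is a \emph{$\brho$-latin rectangle} if all its rows and columns are latin and it has at most $\rho_\ell$ copies of each symbol $\ell$. If it is $n\times n$, then it has exactly $\rho_\ell$ copies, and it is a \emph{$\brho$-latin square}. We say that a rectangle \emph{can be completed} if it is the top left corner of such a square.

For $k=n$, Hall \cite{Hall} proved that every $r\times n$ rectangle can be completed, and Ryser \cite{Ryser} characterized the $r\times s$ rectangles that can. For general $\brho$, the corresponding theorems are due to Goldwasser, Hilton, Hoffman, and \"Ozkan \cite{GHHO} and to Bahmanian \cite{Bah}. Our purpose is to give a simple proof of the last of these.

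Throughout, $L$ is an $r\times s$ $\brho$-latin rectangle with $r,s\le n$ that has $e_\ell$ copies of $\ell$. We put
\[
p=n-r,\qquad q=n-s,\qquad d_\ell=\rho_\ell-e_\ell .
\]
The letters $I$, $J$, and $K$ always denote sets of rows of $L$, columns of $L$, and symbols, and a bar denotes the complement in $[r]$, $[s]$, or $[k]$. Let $\mu_I(K)=\mu_K(I)$ count the pairs $(i,\ell)\in I\times K$ for which $\ell$ is absent from row $i$ of $L$. Define $\mu_J(K)=\mu_K(J)$ in the same way for columns, and omit braces around singletons. We write $t^+=\max\{t,0\}$ and $x(K)=\sum_{\ell\in K}x_\ell$, and similarly for other sums. Note that
\begin{equation}\label{total}
d([k])=n^2-rs=rq+sp+pq.
\end{equation}
In this notation, the theorem of Goldwasser et al. reads as follows.

\begin{theorem}[\cite{GHHO}]\label{hall}
If $s=n$, then $L$ can be completed if and only if $d_\ell\le p$ for all $\ell$, and $p|J|\le\sum_{\ell\in[k]}\min\{d_\ell,\mu_J(\ell)\}$ for all $J$.
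\end{theorem}

The general theorem involves an auxiliary sequence.

\begin{definition}\label{fit}
Given non-negative integers $a_\ell,b_\ell$ for $\ell\in[k]$, let
\[
x_\ell=a_\ell+(d_\ell-p)^+,\qquad y_\ell=b_\ell+(d_\ell-q)^+.
\]
The sequence $\{(a_\ell,b_\ell)\}_{\ell=1}^k$ is \emph{fitting} if $x([k])=rq$, $y([k])=sp$, and $x_\ell+y_\ell\le d_\ell$ for all $\ell$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{Bah}}]\label{main}
The rectangle $L$ can be completed if and only if some fitting sequence satisfies one of the conditions
\begin{align}
q|I|&\le\textstyle\sum_{\ell\in[k]}\min\{x_\ell,\mu_I(\ell)\}&&\forall I,\tag{R1}\\
x(K)&\le\textstyle\sum_{i\in[r]}\min\{q,\mu_K(i)\}&&\forall K,\tag{R2}\\
q|I|&\ge\textstyle\sum_{\ell\in[k]}\big(x_\ell-\mu_{\bar I}(\ell)\big)^+&&\forall I,\tag{R3}\\
x(K)&\ge\textstyle\sum_{i\in[r]}\big(q-\mu_{\bar K}(i)\big)^+&&\forall K,\tag{R4}\\
q|I|&\le x(K)+\mu_I(\bar K)&&\forall I,K,\tag{R5}\\
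x(K)&\le q|I|+\mu_{\bar I}(K)&&\forall I,K,\tag{R6}
\end{align}
and one of the column conditions \textup{(C1)--(C6)} that arise from these when $r,i,I,q,x$ are replaced by $s,j,J,p,y$. For each fitting sequence, the six row conditions are equivalent, and so are the six column conditions.
\end{theorem}

This is the compact form of the theorem given in \cite[Remark 4.2]{Bah}. Remark \ref{dictionary} below matches it with the longer form.

The proof in \cite{Bah} amalgamates an edge-colored $K_{n,n}$, passes to factors of auxiliary bigraphs, and invokes Ore's theorem \cite{Ore} and the detachment lemma of Bahmanian and Rodger \cite{BR}. Bahmanian and Johnsen-Yu \cite{BJ} recently proved a more general theorem on equitable rectangles. They use Ore's theorem, and then split multi-arrays inductively by means of Nash-Williams' lemma on laminar families.

Our proof works in a single $n\times n$ array and quotes no result. It rests on one path-reversal argument, which yields the cases we need of Ore's theorem and of K\"onig's edge-coloring theorem \cite{Konig}. These tools are classical, and our choice of symbols for the old rows and columns is in substance that of \cite{Bah}. Two applications of K\"onig's theorem are also a standard route to Ryser's theorem (see \cite{HV}, for example), and the idea of placing symbols roughly before separating them goes back to Hilton's outline squares \cite{Hilton}. What we add is the observation that the bottom right corner may be filled in any manner with the leftover symbols. Two rearrangements then remove all repetitions, and they cannot disturb the prescribed frequencies.

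For a criterion without fitting sequences, see Corollary \ref{free}.

\section{Tools}

Digraphs are finite and may have parallel arcs. The number of arcs leaving a vertex set $S$ is $\delta^+(S)$. The \emph{net outflow} of an arc set $F$ at a vertex is the number of arcs of $F$ leaving it minus the number entering it. Our first lemma is a form of Gale's theorem \cite{Gale}, proved with the augmenting paths of network flow theory.

\begin{lemma}\label{flow}
Let $h$ be an integer function on the vertex set $V$ of a digraph. If $h(V)=0$ and $h(S)\le\delta^+(S)$ for all $S\subseteq V$, then some arc set $F$ has net outflow $h(z)$ at every vertex $z$.
\end{lemma}

\begin{proof}
We use induction on $\sum_z|h(z)|$. If $h=0$, take $F=\emptyset$. Otherwise choose $\alpha$ with $h(\alpha)>0$. No arc leaves the set of vertices reachable from $\alpha$, so $h$ has sum at most $0$ on this set. Hence there is a directed path $P$ from $\alpha$ to a vertex $\beta$ with $h(\beta)<0$.

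Reverse the arcs of $P$, lower $h(\alpha)$ by one, and raise $h(\beta)$ by one. For every $S$, both $h(S)$ and $\delta^+(S)$ decrease by the number of times $P$ leaves $S$ minus the number of times it enters $S$. So induction gives an arc set for the new digraph and function. For each arc of $P$, delete its reversed copy from this set if that copy is present, and otherwise add the arc. The result is an arc set of the original digraph with net outflow $h$.
\end{proof}

The second lemma is K\"onig's theorem stated for arrays.

\begin{lemma}\label{sort}
If an array has $t$ columns and at most $t$ copies of each symbol, then its entries can be permuted within each row so that every column becomes latin. The same holds with rows and columns interchanged.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being empty. Let $t\ge1$. There are at most $kt$ entries, so by appending rows, to be discarded at the end, we may assume that there are $k$ rows and exactly $t$ copies of each symbol. For each cell, draw an arc from its row to its symbol. Put $h=1$ on rows and $h=-1$ on symbols. Then $t\,h(S)$ is the number of arcs leaving $S$ minus the number entering $S$, so $h(S)\le\delta^+(S)/t\le\delta^+(S)$. Lemma \ref{flow} selects one cell in each row so that each symbol is selected once. Move these entries to the first column and apply induction to the other $t-1$ columns.
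\end{proof}

To illustrate, fill an $n\times n$ array in any way with $\rho_\ell$ copies of each $\ell$. Use Lemma \ref{sort} to make the columns latin, and use it again to make the rows latin. The second step permutes entries only within columns, so the columns stay latin and we have a $\brho$-latin square. The proof of Theorem \ref{main} follows this pattern.

\section{Hall's Theorem for $\brho$-latin Rectangles}

We begin by attaching one block to $L$. A \emph{right border of type $x$} is an $r\times q$ array $B$ with $x_\ell$ copies of each $\ell$ such that the rows of $(L\ \ B)$ are latin. Nothing is required of the columns of $B$. Likewise, a \emph{lower border of type $y$} is a $p\times s$ array $C$ with $y_\ell$ copies of each $\ell$ such that the columns of $\binom{L}{C}$ are latin. The next lemma is the case of Ore's theorem that we need.

\begin{lemma}\label{border}
Let $x_1,\dots,x_k$ be non-negative integers with sum $rq$. Then each of \textup{(R1)--(R6)} is equivalent to the existence of a right border of type $x$. By transposition, the same holds for \textup{(C1)--(C6)} and lower borders of type $y$, when $y_1,\dots,y_k$ are non-negative integers with sum $sp$.
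\end{lemma}

\begin{proof}
In a right border of type $x$, the $q|I|$ cells in the rows $I$ hold at most $x(K)$ entries from $K$ and at most $\mu_I(\bar K)$ other entries. This gives (R5).

Conversely, draw an arc from row $i$ to symbol $\ell$ whenever $\ell$ is absent from row $i$ of $L$, and put $h(i)=q$ and $h(\ell)=-x_\ell$. For $S=I\cup K$, the inequality $h(S)\le\delta^+(S)$ is exactly (R5). So Lemma \ref{flow} selects $q$ distinct absent symbols for each row, with $\ell$ selected $x_\ell$ times. Written in any order, they form a right border.

As $x([k])=rq$, inequality (R6) for $I,K$ is (R5) for $\bar I,\bar K$. Each remaining condition is (R5) or (R6) with one of the two sets chosen, element by element, to make the inequality strongest. Choosing $K$ or $I$ in (R5) gives (R1) or (R4), respectively, and choosing $K$ or $I$ in (R6) gives (R3) or (R2), respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hall}]
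The last $p$ rows of a completion form a lower border of type $d$, and they contain each symbol at most $p$ times. So the conditions are necessary by Lemma \ref{border}. If they hold, the same lemma gives a lower border of type $d$, and Lemma \ref{sort} makes its rows latin by permuting entries within its columns.
\end{proof}

\section{Ryser's Theorem for $\brho$-latin Rectangles}

We now use both borders.

\begin{proof}[Proof of Theorem \ref{main}]
By Definition \ref{fit}, fitting sequences correspond to pairs of non-negative integer vectors $x,y$ with $x([k])=rq$, $y([k])=sp$, and
\begin{equation}\label{three}
x_\ell+y_\ell\le d_\ell,\qquad d_\ell-y_\ell\le q,\qquad d_\ell-x_\ell\le p\qquad\forall\ell\in[k].
\end{equation}
By Lemma \ref{border}, it remains to show that $L$ can be completed if and only if it has a right border $B$ and a lower border $C$ whose types $x,y$ satisfy \eqref{three}. Consider $n\times n$ arrays
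\[
M=\left(\begin{array}{c|c}L&B\\ \hline C&D\end{array}\right).
\]
If $M$ has $\rho_\ell$ copies of $\ell$, of which $x_\ell$ are in $B$ and $y_\ell$ are in $C$, then it has $d_\ell-x_\ell-y_\ell$ copies in $D$, $d_\ell-y_\ell$ in its last $q$ columns, and $d_\ell-x_\ell$ in its last $p$ rows. So in a completion, $B$ and $C$ are borders satisfying \eqref{three}.

Conversely, let such borders be given. Fill $D$ arbitrarily with $d_\ell-x_\ell-y_\ell\ge0$ copies of each $\ell$. By \eqref{total}, this fills exactly its $pq$ cells. Now $M$ has the prescribed frequencies, and its first $r$ rows and first $s$ columns are latin. We rearrange it twice.

\begin{enumerate}
\item[(i)] The last $q$ columns have $d_\ell-y_\ell\le q$ copies of $\ell$. By Lemma \ref{sort}, we can permute the entries of this strip within its rows so that its columns become latin. All columns of $M$ are now latin, and every row has the same contents as before.
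\item[(ii)] The last $p$ rows therefore still have $d_\ell-x_\ell\le p$ copies of $\ell$. By Lemma \ref{sort}, we can permute the entries of this strip within its columns so that its rows become latin. Every column keeps its contents, and the first $r$ rows are untouched.
\end{enumerate}

All rows and columns are now latin, and no entry of $L$ has moved. Thus $M$ is a completion of $L$.
\end{proof}

\begin{remark}\label{dictionary}
The longer form of the theorem in \cite{Bah} uses the sets $P_t=\{\ell: d_\ell>n-t\}$ for $t\in\{r,s\}$. It is obtained from ours by substituting
\[
x(K)=a(K)+\sum_{\ell\in K\cap P_r}(d_\ell-p),\qquad
y(K)=b(K)+\sum_{\ell\in K\cap P_s}(d_\ell-q).
\]
The inequality $x_\ell+y_\ell\le d_\ell$ then bounds $a_\ell+b_\ell$ by $p+q-d_\ell$, $\min\{p,q\}$, or $d_\ell$, according as $\ell$ lies in both, one, or neither of the two sets. In (R3), one also uses $\mu_I(\ell)+\mu_{\bar I}(\ell)=r-e_\ell$ to write $x_\ell-\mu_{\bar I}(\ell)=a_\ell+\rho_\ell+\mu_I(\ell)-n$ for $\ell\in P_r$, and likewise in (C3). The arXiv version of \cite[Theorem 1.3]{Bah} has a misprint in the third column condition: its first sum should run over $P_s$ rather than $[k]$, in agreement with the third row condition and with \cite[Remark 4.2]{Bah}.
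\end{remark}

\section{Corollaries}

The proof of Theorem \ref{main} is now complete. In \cite[Section 5]{Bah}, fitting sequences are eliminated under extra assumptions on the $e_\ell$. If we let Lemma \ref{flow} choose both borders at once, no such assumption is needed. An analogous criterion for symmetric squares was given by Bahmanian and Hilton \cite{BH}.

\begin{corollary}\label{free}
The rectangle $L$ can be completed if and only if $d_\ell\le p+q$ for all $\ell$, and for all $I$ and $J$,
\begin{align}
q|I|+p|J|&\le\sum_{\ell\in[k]}\min\big\{d_\ell,\ \min\{q,\mu_I(\ell)\}+\min\{p,\mu_J(\ell)\}\big\},\label{joint}\\
q|I|&\ge\sum_{\ell\in[k]}\big(d_\ell-p-\mu_{\bar I}(\ell)\big)^+,\label{rows}\\
p|J|&\ge\sum_{\ell\in[k]}\big(d_\ell-q-\mu_{\bar J}(\ell)\big)^+.\label{cols}
\end{align}
\end{corollary}

\begin{proof}
Let $m_\ell$ be the summand in \eqref{joint}. In a completion, the rows $I$ of $B$ and the columns $J$ of $C$ together have at most $m_\ell$ copies of $\ell$, which gives \eqref{joint}. The other conditions follow from \eqref{three}, (R3), and (C3).

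For the converse, put $u_\ell=(d_\ell-p)^+$, $v_\ell=(d_\ell-q)^+$, and
\[
w_\ell=d_\ell-u_\ell-v_\ell=\min\{d_\ell,\,p,\,q,\,p+q-d_\ell\}\ge0.
\]
Form a digraph whose vertices are the rows and columns of $L$, a vertex $\omega$, and three vertices $\ell',\ell'',\ell^*$ for each symbol $\ell$. Draw an arc to $\ell'$ from each row lacking $\ell$, an arc to $\ell''$ from each column lacking $\ell$, and a bundle of $n^2$ arcs to $\ell^*$ from each of $\ell',\ell'',\omega$. Let
\begin{gather*}
h(i)=q,\qquad h(j)=p,\qquad h(\omega)=pq,\\
h(\ell')=-u_\ell,\qquad h(\ell'')=-v_\ell,\qquad h(\ell^*)=-w_\ell.
\end{gather*}
These values sum to $0$ by \eqref{total}.

Let $S$ be a vertex set with rows $I$ and columns $J$. Since $h(S)\le n^2$, in checking $h(S)\le\delta^+(S)$ we may assume that no bundle leaves $S$. Let $c_\ell$ be the contribution of $\ell',\ell'',\ell^*$ to $\delta^+(S)-h(S)$, where each arc is counted at its head. If $\ell^*\notin S$, then $\ell',\ell''\notin S$, and $c_\ell=\mu_I(\ell)+\mu_J(\ell)\ge m_\ell$. If $\ell^*\in S$, then
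\begin{equation}\label{cut}
c_\ell\ge w_\ell+\min\{u_\ell,\mu_I(\ell)\}+\min\{v_\ell,\mu_J(\ell)\}.
\end{equation}
The right side is one of $d_\ell$, $\min\{d_\ell,p\}+\mu_I(\ell)$, $\min\{d_\ell,q\}+\mu_J(\ell)$, and $w_\ell+\mu_I(\ell)+\mu_J(\ell)$, so again $c_\ell\ge m_\ell$. Hence \eqref{joint} settles the case $\omega\notin S$.

If $\omega\in S$, then every $\ell^*$ is in $S$. The right side of \eqref{cut} equals $d_\ell-(u_\ell-\mu_I(\ell))^+-(v_\ell-\mu_J(\ell))^+$, so \eqref{rows} and \eqref{cols} for $\bar I$ and $\bar J$ give
\[
\textstyle\sum_{\ell}c_\ell\ge d([k])-q|\bar I|-p|\bar J|=q|I|+p|J|+pq,
\]
as required.

Lemma \ref{flow} now provides an arc set $F$. Let $a_\ell$ and $b_\ell$ count its arcs from $\ell'$ and from $\ell''$ to $\ell^*$, so that $a_\ell+b_\ell\le w_\ell$. The arcs of $F$ leaving rows and columns define borders of types $x=a+u$ and $y=b+v$. The sequence $\{(a_\ell,b_\ell)\}_{\ell=1}^k$ is therefore fitting, and Lemma \ref{border} and Theorem \ref{main} finish the proof.
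\end{proof}

\begin{corollary}[Ryser \cite{Ryser}]
If $k=n$, then $L$ can be completed if and only if $e_\ell\ge r+s-n$ for all $\ell$.
\end{corollary}

\begin{proof}
Here $d_\ell=n-e_\ell$, so the stated condition is $d_\ell\le p+q$, which is necessary. If it holds, take as borders all the absent symbols of each row and column. Their types $x_\ell=r-e_\ell$ and $y_\ell=s-e_\ell$ satisfy \eqref{three}.
\end{proof}

\end{document}
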